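\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Cb{{\mathbb C}}
\def\Zb{{\mathbb Z}}
\def\Hc{{\cal H}}
\def\Fc{{\cal F}}
\def\Kc{{\cal K}}
\def\Cc{{\cal C}}
\def\Lc{{\cal L}}
\def\Fg{{\mathfrak g}}
\def\d{\delta}
\def\D{\Delta}
\def\s{\sigma}
\def\ot{\otimes}
\def\odots{\ot\dots\ot}
\def\per{{\sf S}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\newcommand{\ps}[1]{_{(#1)}}
\newcommand{\ns}[1]{_{\langle #1\rangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Non-periodic cyclic cohomology of Hopf algebras of transverse symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

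\begin{abstract}
We determine the Hopf cyclic cohomology, in every degree and with every
finite-dimensional coefficient module, of the extended Connes-Kreimer Hopf
algebra, of its cyclic coverings, and of the cyclic coverings of the
Connes-Moscovici Hopf algebra $\Hc_1$. The infinite coverings turn out to have
indecomposable coefficient modules of every dimension.

The main tool applies to any Hopf algebra $\Hc$, any primitive element $Y\neq0$
and any coefficients. Once the Lie derivative along $Y$ is inverted, the Hopf
cyclic cohomology of $\Hc$ becomes the ordinary cohomology of the coalgebra
$\Hc/\Hc Y$. We also prove that the Hopf cyclic Betti numbers of $\Hc_n$, which
are bounded for $n=1$, grow at least exponentially for every $n\ge2$.
\end{abstract}

\section*{Introduction}

Hopf cyclic cohomology was introduced by Connes and Moscovici~\cite{cm},
together with the Hopf algebras $\Hc_n$ that govern the transverse geometry of
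foliations of codimension $n$. They identified the periodic theory of $\Hc_n$
with Gelfand-Fuks cohomology. In~\cite{mr1}, Moscovici and Rangipour computed the
periodic groups directly for a family of Hopf algebras in codimension $1$. The
family consists of $\Hc_1$, its Schwarzian quotient $\Hc_{1s}$, the extended
Connes-Kreimer Hopf algebra $\Hc_{CK}$ of~\cite{ck}, and the cyclic coverings of
$\Hc_1$ and $\Hc_{CK}$. The coefficients there are one-dimensional. Whenever the
answer is nonzero, it is spanned by the Godbillon-Vey class and the transverse
fundamental class $TF$.

For $\Hc_1$ this was later carried further. Moscovici and Rangipour~\cite{mr2}
determined all its non-periodic groups. Rangipour and S\"utl\"u~\cite{rs} showed
that $\Hc_n$ has no finite-dimensional coefficients besides the standard ones,
and they computed the periodic groups of $\Hc_{1s}$ with values in a
four-dimensional module. Kaygun and S\"utl\"u~\cite{ks} recovered the
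calculations for $\Hc_1$ and $\Hc_{1s}$ by another method. For $\Hc_{CK}$ and its
coverings we know of no computation beyond the periodic one of~\cite{mr1}.
\medskip

In this paper we remove the restrictions to the periodic theory and to
one-dimensional coefficients. Each of $\Hc_1$, $\Hc_{1s}$, $\Hc_{CK}$ is obtained
by adjoining two generators $X,Y$ to a graded Hopf algebra $\Fc$. For every Hopf
algebra $\Hc$ of this form we construct an explicit isomorphism
$$
HC^n(\Hc)[w]\;\cong\;H^n(\Fc)[w]\oplus H^{n-1}(\Fc)[w-1]
$$
in each weight $w\ne1$, and we compute the weight $1$ part separately
(Theorem~\ref{main}). For the Connes-Kreimer algebra this gives
$$
HC^0=\Cb,\qquad HC^1=P,\qquad HC^2\cong\Cb\oplus P,\qquad HC^n\cong\Cb\quad(n\ge3),
$$
where $P$ is the infinite-dimensional space of primitive elements in the Hopf
algebra of rooted trees (Theorem~\ref{CK}).

We also classify the finite-dimensional coefficient modules over $\Hc_{CK}$ and
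over all coverings of $\Hc_1$ and $\Hc_{CK}$ (Theorem~\ref{class}). In contrast
with the result of~\cite{rs}, each infinite covering has an indecomposable module
of every dimension $r\ge2$. Such a module carries four periodic classes instead
of two. Theorem~\ref{covers} computes the cohomology for all the modules in the
classification.
\medskip

The method is a reduction theorem that requires no grading, no bicrossed product
structure and no condition on the coefficients (Theorem~\ref{red}). Its proof
combines the Cartan homotopy formula of~\cite{mr1} with a Gysin sequence. In
\cite{mr1} the Cartan formula serves to discard the weights $w\neq1$. Here it
serves to compute them.

One would like an equally explicit answer for every $\Hc_n$. We do not obtain it.
Such an answer would have to account for the cohomology of the Lie algebra
$L_1(n)$ of vector fields vanishing to second order, which to our knowledge has
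not been computed for any $n\ge2$ (see~\cite{do} for the stable range). We do show
that the bounded pattern of codimension $1$ fails for all $n\ge2$, and we find
the order of growth with respect to the weight (Theorem~\ref{growth}). We also
leave open the classification of coefficient modules over $\Hc_{1s}$.

\tableofcontents

\section{Hopf algebras of codimension $1$ and their coefficients}\label{S1}

\subsection{The Hopf cyclic complex}

We work over $\Cb$, and antipodes are assumed bijective. Following~\cite{hkrs}, a
stable anti-Yetter-Drinfeld (SAYD) module over a Hopf algebra $\Hc$ is a right
module $M$ with a left coaction $\rho(m)=m\ns{-1}\ot m\ns0$ such that
\begin{equation}\label{ayd}
\rho(mh)=S(h\ps3)m\ns{-1}h\ps1\ot m\ns0h\ps2
\end{equation}
and $m\ns0m\ns{-1}=m$. The last condition is called stability. The
one-dimensional SAYD modules are the modular pairs in involution (MPI). For a
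character $\d$ put $S_\d=\d\ast S$. Then $(\d,1)$ is an MPI exactly when
$S_\d^2=\Id$.

The spaces $C^n(\Hc,M)=M\ot_\Hc\Hc^{\ot n+1}$ form a cocyclic module with
$$
\tau(m\ot c^0\odots c^n)=m\ns0\ot c^1\odots c^n\ot m\ns{-1}c^0 .
$$
The face $\partial_i$ applies $\D$ to $c^i$ for $0\le i\le n$, and
$\partial_{n+1}=\tau\partial_0$. Let $s$ apply the counit to $c^0$, and put
$\lambda=(-1)^n\tau$ in degree $n$. On $C^n$ one has
$$
b=\sum_i(-1)^i\partial_i,\qquad B=(1+\lambda+\dots+\lambda^{n-1})\,s\,(1-\lambda).
$$
The Hochschild cohomology $H^*$ is that of $(C^*,b)$, and $HC^*$ is that of the
subcomplex $\ker(1-\lambda)$. They are related by Connes' exact
sequence~\cite{co}
\begin{equation}\label{sbi}
\cdots\to HC^{n-2}\xrightarrow{\ \per\ }HC^n\xrightarrow{\ I\ }H^n
\xrightarrow{\ B\ }HC^{n-1}\to\cdots,
\end{equation}
and $HP^*$ is the direct limit under $\per$.

Let $\Cc$ be a coalgebra with a group-like element $1$, and $M$ a left
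$\Cc$-comodule. We write $H^*(\Cc,M)$ for the cohomology of the cobar complex
$\Omega^n(\Cc,M)=\Cc^{\ot n}\ot M$, whose differential is also denoted by $b$.
The trivial comodule $\Cb$ is omitted from the notation. The cobar complex
consists of the coinvariants of the injective resolution
$J^n(\Cc,M)=\Cc\ot\Omega^n(\Cc,M)$ of $M$, with differential
\begin{equation}\label{J}
d(c\ot x)=(\D(c)-c\ot1)\ot x+c\ot bx .
\end{equation}
The map $h^1\odots h^n\ot m\mapsto m\ot1\ot h^1\odots h^n$ identifies
$\Omega^*(\Hc,M)$ with $(C^*(\Hc,M),b)$. For the MPI $(\d,1)$ the cyclic operator
then reads
\begin{equation}\label{tau}
\tau(h^1\odots h^n)=S_\d(h^1)\cdot(h^2\odots h^n\ot1).
\end{equation}

\subsection{Codimension $1$ Hopf algebras and their coverings}

\begin{definition}\label{def}
A Hopf algebra $\Hc$ is {\em of codimension $1$} if it contains a Hopf subalgebra
$\Fc$ and elements $X,Y$ with the following properties.

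$1^0$. $\Fc=\bigoplus_{w\ge0}\Fc[w]$ is graded, $\Fc[0]=\Cb$, and $S^2=\Id$ on $\Fc$.

$2^0$. The monomials $X^iY^j$ are a basis of $\Hc$ as a left $\Fc$-module, and
$$[Y,X]=X,\qquad [X,\Fc]\subset\Fc,\qquad [Y,f]=wf\quad(f\in\Fc[w]).$$

$3^0$. $Y$ is primitive, and $\D(X)=X\ot1+1\ot X+\d_1\ot Y$ for some nonzero
$\d_1\in\Fc[1]$.

We call $\Hc$ {\em non-Schwarzian} if $[X,\d_1]\notin(\Fc^+)^2$, where
$\Fc^+=\bigoplus_{w>0}\Fc[w]$.
\end{definition}

The three basic examples are described in \cite[\S4]{mr1}. For $\Hc_1$ one has
$\Fc=\Cb[\d_1,\d_2,\dots]$ and $[X,\d_k]=\d_{k+1}$. For $\Hc_{1s}$ one has
$\Fc=\Cb[\d_1]$ and $[X,\d_1]=\frac12\d_1^2$. For $\Hc_{CK}$, the algebra
$\Fc=\Hc_{rt}$ is the polynomial algebra on rooted trees, $\d_1$ is the tree with
one vertex, and $\ad X$ attaches a leaf in all possible ways. In all three cases
$\Fc[1]=\Cb\d_1$. The algebras $\Hc_1$ and $\Hc_{CK}$ are non-Schwarzian.
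\medskip

The eigenvalues of $\ad Y$ define a Hopf algebra grading of $\Hc$, the
{\em weight}, written $|h|$. We have $\Hc[0]=\Cb[Y]$, and $[w]$ will always denote
the component of total weight $w$. Let $\d$ be the character that vanishes in
positive weight and has $\d(Y)=1$. Put
$$
X'=X-\d_1Y,\qquad TF=X'\ot Y-Y\ot X .
$$
Then $S_\d(Y)=1-Y$, $S_\d(X)=-X'$, $S_\d(X')=-X$, and $S_\d=S$ on $\Fc$. Hence
$(\d,1)$ is an MPI, and we write $HC^*(\Hc)$ for the cohomology with these
coefficients. The weight decomposition of $C^*(\Hc)$ is a decomposition of
cocyclic modules.

Every $f\in\Fc[1]$ is primitive with $\tau f=-f$, so it is a cyclic cocycle. From
$\D(X')=X'\ot1+1\ot X'-Y\ot\d_1$ one gets $b(TF)=0$. By \eqref{tau},
$$
\tau(TF)=-\D(X)(Y\ot1)-(1-\D(Y))(X\ot1)=TF,
$$
so $TF$ is a cyclic cocycle as well.
\medskip

Let $1\le N\le\infty$, and let $\s$ generate a cyclic group of order $N$. As
in~\cite{mr1}, the {\em covering} $\Hc^{\dag|N}$ is the algebra
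$\Hc\ot\Cb[\langle\s\rangle]$ with
\begin{equation}\label{cov}
\D(\s^ah)=\s^{a+|h\ps2|}h\ps1\ot\s^ah\ps2,\qquad S(\s^ah)=\s^{-a-|h|}S(h).
\end{equation}
On the right-hand sides the coproduct and antipode are those of $\Hc$. Thus
$\Hc^{\dag|1}=\Hc$, and we write $\Hc^\dag=\Hc^{\dag|\infty}$. Congruences are
taken modulo $N$, and mean equality when $N=\infty$.

\subsection{Finite-dimensional SAYD modules}

Let $k\in\Zb$, and let $\nu$ be a locally nilpotent endomorphism of a vector space
$V$. We denote by $M(k,V,\nu)$ the space $V$ with the following action and
coaction of $\Hc^\dag$:
\begin{equation}\label{Mk}
v\cdot\s^ah=\d(h)\,e^{a\nu}v,\qquad
\rho(v)=\sum_{i\ge0}\frac{\s^kY^i}{i!}\ot\nu^iv .
\end{equation}

\begin{lemma}\label{exist}
$M(k,V,\nu)$ satisfies \eqref{ayd}. It is stable if and only if $(k+1)\nu=0$.
\end{lemma}

\begin{proof}
It is enough to check \eqref{ayd} on algebra generators, and it is clear for
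$\s^{\pm1}$. Let $h\in\Hc[w]$, and expand the right-hand side by \eqref{cov}. Only
the terms with $|h\ps2|=0$ contribute. In these, the middle factor acts as
$\d(h\ps2)e^{|h\ps3|\nu}$, and the powers of $\s$ in the two outer factors cancel.
Since $Y^ih\ps1=h\ps1(Y+|h\ps1|)^i$, moving $h\ps1$ to the left of $v\ns{-1}$
produces the factor $e^{|h\ps1|\nu}$. The result is
$$
\bigl(\d(h\ps2)S(h\ps3)h\ps1\ot e^{w\nu}\bigr)\rho(v)
=\d(h)(1\ot e^{w\nu})\rho(v)=\d(h)\rho(v).
$$
The first equality is \eqref{ayd} for the MPI $(\d,1)$ of $\Hc$. The second holds
because $\d(h)=0$ for $w>0$. Finally, $v\ns0v\ns{-1}=e^{(k+1)\nu}v$.
\end{proof}

The module $M(k,\Cb,0)$ is the MPI $(\d,\s^k)$, and it is defined over every
$\Hc^{\dag|N}$. For $r\ge2$ we put $M_r=M(-1,\Cb^r,\nu)$, where $\nu$ is a single
nilpotent Jordan block. The case $\Hc=\Hc_1$, $N=1$ of the next theorem is due to
Rangipour and S\"utl\"u~\cite{rs}.

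\begin{theorem}\label{class}
Let $\Hc$ be a non-Schwarzian Hopf algebra of codimension~$1$.

$1^0$. For $N<\infty$, every finite-dimensional SAYD module over $\Hc^{\dag|N}$ is
a direct sum of MPIs $(\d,\s^k)$.

$2^0$. Every finite-dimensional SAYD module over $\Hc^\dag$ is a direct sum of
MPIs $(\d,\s^k)$ and of modules $M_r$, $r\ge2$.
\end{theorem}

\begin{proof}
Let $M$ be such a module. We first show that $Y$ acts on $M$ as the identity.
Define $\mu:\Hc^{\dag|N}\to\Fc$ by $\mu(\s^afX^iY^j)=\epsilon(X^iY^j)f$. It
satisfies $\epsilon\mu=\epsilon$, is left $\Fc$-linear, and
$$
\mu(hX)=\mu(hY)=0,\qquad\mu(Xh)=[X,\mu(h)],\qquad\mu(Yh)=[Y,\mu(h)].
$$
Write $\bar\rho(m)=\bar m\ns{-1}\ot m\ns0$ for $(\mu\ot\Id)\rho(m)$, and consider
the operators
$$E(m)=mX'\s^{-1},\qquad T(m)=m(1-Y).$$
They satisfy $[T,E]=E$. In $\Hc^{\dag|N}$ one has $S(X')=-\s^{-1}(X+\d_1)$ and
\begin{align*}
(\D\ot\Id)\D(X')={}&X'\ot1\ot1+\s\ot X'\ot1+\s\ot\s\ot X'\\
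&-\s Y\ot\d_1\ot1-\s Y\ot\s\ot\d_1-\s\ot\s Y\ot\d_1 .
\end{align*}
Insert this in \eqref{ayd} and apply $\mu$, which kills the first, fourth and
fifth terms. Since the action of $\s$ commutes with $\rho$, we obtain
\begin{equation}\label{rhoE}
\bar\rho(Em)=\bar m\ns{-1}\ot Em\ns0-[X,\bar m\ns{-1}]\ot m\ns0
-\d_1\bar m\ns{-1}\ot Tm\ns0 .
\end{equation}
For $h=Y$, equation \eqref{ayd} reads
\begin{equation}\label{rhoY}
\rho(mY)=m\ns{-1}\ot m\ns0Y-[Y,m\ns{-1}]\ot m\ns0 .
\end{equation}

By hypothesis there is a linear form $\zeta_2$ on $\Fc$, supported in weight $2$
and vanishing on $(\Fc^+)^2$, with $\zeta_2([X,\d_1])=1$. The form
$\zeta_1=\zeta_2\circ\ad X$ is supported in weight $1$, with $\zeta_1(\d_1)=1$ and
$\zeta_1\circ\ad X=0$. Put $Z_j(m)=\zeta_j(\bar m\ns{-1})m\ns0$. Then \eqref{rhoE}
and \eqref{rhoY} give
$$
[E,Z_2]=Z_1,\qquad[E,Z_1]=T,\qquad[T,Z_j]=-jZ_j .
$$
Thus $E$, $2T$, $2Z_1$ define a representation of $\mathfrak{sl}_2$ on $M$. In the
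finite-dimensional $\mathfrak{sl}_2$-module ${\rm End}(M)$, the vector $Z_2$ has
weight $-4$ and is killed by $(\ad E)^4$. But $(\ad E)^4$ is injective on that
weight space. Hence $Z_2=0$, and then $Z_1=0$ and $T=0$.

For $h\in\Hc[w]$ we now have $w\,mh=m[Y,h]=0$, so $\Hc$ acts through $\d$. By
\eqref{rhoY} the coaction takes values in the weight $0$ part
$\Cb[Y]\ot\Cb[\langle\s\rangle]$. Therefore $M$ is a direct sum of subcomodules,
indexed by $k$, whose coaction has the form \eqref{Mk} with $\nu$ nilpotent. For
$h=\d_1$, equation \eqref{ayd} becomes
$$m\ns{-1}\d_1\ot m\ns0=\d_1m\ns{-1}\ot m\ns0\s .$$
Use $Y^i\d_1=\d_1(Y+1)^i$ and compare the coefficients of $\s^k\d_1$. This gives
$m\s=e^\nu m$, so each summand is a module $M(k,V,\nu)$.

If $N<\infty$, then $e^{N\nu}=1$ forces $\nu=0$. If $N=\infty$, we conclude by
Lemma~\ref{exist} and the Jordan decomposition of $\nu$.
\end{proof}

\section{Reduction modulo a primitive element}\label{S2}

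In this section $\Hc$ is an arbitrary Hopf algebra, $Y\neq0$ is a primitive
element, and $M$ is an arbitrary SAYD module. In characteristic $0$ the subalgebra
$\Kc=\Cb[Y]$ is a polynomial algebra. The map $R(h)=hY$ is a left $\Hc$-linear
coderivation. Hence $\Cc=\Hc/\Hc Y$ is a coalgebra, and we denote the projection
by $\pi:h\mapsto\bar h$.

\subsection{The Cartan formula on cyclic cocycles}

Let $\psi_j$ be the operator on $C^n(\Hc,M)$ that applies $R$ to $c^j$. The Lie
derivative $\Lc=\psi_0+\dots+\psi_n$ commutes with the cocyclic structure. On the
cobar complex it is given by
\begin{equation}\label{L}
\Lc(h^1\odots h^n\ot m)=h^1\odots h^n\ot mY-\sum_{i=1}^nh^1\odots[Y,h^i]\odots h^n\ot m .
\end{equation}
The same rule defines $\Lc$ on $J^*(\Hc,M)$ and on $\Omega^*(\Cc,M)$.

Let $e=\psi_1\partial_0$. On the cobar complex $e(x)=Y\ot x$, so $e$ anticommutes
with $b$ and commutes with $\Lc$. We need only the following case of the homotopy
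formula of \cite[Proposition 3.7]{mr1}. For algebras it goes back to
\cite[Part II, Proposition 5]{co}.

\begin{lemma}\label{cartan}
If $\lambda x=x$, then $Be(x)=\Lc x$. Hence $BeI=\Lc$ on $HC^*(\Hc,M)$.
\end{lemma}

\begin{proof}
The counit axiom gives $se=\psi_0$, and $\epsilon R=0$ gives $s\lambda e=0$.
Moreover $\tau\psi_j=\psi_{j-1}\tau$, with indices modulo $n+1$. Therefore
$$
Be(x)=\sum_{i=0}^n\lambda^i\psi_0x=\sum_{i=0}^n\lambda^i\psi_0\lambda^{-i}x=\Lc x .
\qedhere
$$
\end{proof}

\subsection{A Gysin sequence}

For pointed Hopf algebras the next lemma follows from results of
Masuoka~\cite{ma}. We give a direct proof that works in general.

\begin{lemma}\label{cofree}
As a left $\Cc$-comodule, $\Hc$ is a direct sum of copies of $\Cc$. Its space of
$\Cc$-coinvariants is $\Kc$.
\end{lemma}

\begin{proof}
We use an elementary property of the Weyl algebra. If $[\nabla,R]=\Id$ on a vector
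space and $\nabla$ is locally nilpotent, then $R$ is injective and the space
equals $\bigoplus_{j\ge0}R^j(\ker\nabla)$.

Let $A_0\subset A_1\subset\cdots$ be the coradical filtration of $\Hc$. Since $R$
is a coderivation, induction on $i$ gives $R(A_i)\subset A_{i+1}$. For a linear
form $\phi$ put $\nabla_\phi=(\Id\ot\phi)\D$. Then
$[\nabla_\phi,R]=\nabla_{\phi R}$. If $\phi(A_0)=0$, then
$\nabla_\phi(A_i)\subset A_{i-1}$.

We claim that $\Sigma=\{h\in A_0: hY\in A_0\}$ is zero. For $h\in\Sigma$,
\begin{equation}\label{coder}
\D(hY)=h\ps1Y\ot h\ps2+h\ps1\ot h\ps2Y\in A_0\ot A_0 .
\end{equation}
Reducing either factor modulo $A_0$ shows that $\Sigma$ is a subcoalgebra. If it
is nonzero, it contains a simple subcoalgebra $\Sigma_0$, and
$A_0=\Sigma_0\oplus\Sigma_1$ as coalgebras. For $h\in\Sigma_0$ the component of
\eqref{coder} in $\Sigma_1\ot\Sigma_1$ vanishes, so $\Sigma_0Y\subset\Sigma_0$. As
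$\Sigma_0$ is finite-dimensional, $\Sigma_0\,p(Y)=0$ for some polynomial $p\neq0$.
Then $\epsilon(h)p(Y)=S(h\ps1)h\ps2p(Y)=0$ for all $h\in\Sigma_0$. Hence $p(Y)=0$,
a contradiction.

By the claim there is a form $\phi_0$ such that both $\phi_0$ and
$\phi_0R-\epsilon$ vanish on $A_0$. On the associated graded space of $\Hc$ we
then have $[\nabla_{\phi_0},R]=\Id$, so $R$ is injective there. Thus
$hY\notin A_0$ for every $h\neq0$.

We can therefore choose $\phi$ with $\phi(A_0)=0$ and $\phi R=\epsilon$ on all of
$\Hc$. Now $[\nabla_\phi,R]=\Id$, and so $\Hc=\bigoplus_j\Hc'Y^j$ with
$\Hc'=\ker\nabla_\phi$. The space $\Hc'$ is a left subcomodule containing $1$, and
$\pi$ maps it isomorphically onto $\Cc$. The injective map $R$ is left
$\Cc$-colinear, because $\pi R=0$. Since the coinvariants of $\Cc$ are
$\Cb\bar1$, both assertions follow.
\end{proof}

The following sequence is the analogue of the Hochschild-Serre sequence for an
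ideal of codimension one in a Lie algebra.

\begin{proposition}\label{gysin}
There is an exact sequence, commuting with $\Lc$,
$$
\cdots\to H^n(\Hc,M)\xrightarrow{\pi_*}H^n(\Cc,M)\xrightarrow{\ \theta\ }
H^n(\Cc,M)\xrightarrow{\ \iota\ }H^{n+1}(\Hc,M)\to\cdots
$$
in which $\theta$ is locally nilpotent and $\iota\pi_*=e$.
\end{proposition}

\begin{proof}
By Lemma~\ref{cofree}, $J^*(\Hc,M)$ is an injective resolution of $M$ over $\Cc$.
Its $\Cc$-coinvariants form the complex
\begin{equation}\label{Dcx}
D^*=\Kc\ot\Omega^*(\Hc,M),
\end{equation}
with differential \eqref{J}. The map $J^*(\Hc,M)\to J^*(\Cc,M)$ induced by $\pi$
is a morphism of injective resolutions. Hence $k\ot x\mapsto\epsilon(k)\pi(x)$ is
a quasi-isomorphism $D^*\to\Omega^*(\Cc,M)$.

The operator $\theta=\frac{d}{dY}\ot\Id$ on $D^*$ commutes with $d$ and with
$\Lc$. It is surjective and locally nilpotent, and its kernel is
$1\ot\Omega^*(\Hc,M)$. This yields the exact sequence. For a cocycle $x$ we have
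$1\ot x=\theta(Y\ot x)$ and $d(Y\ot x)=1\ot Y\ot x$. Thus $\iota\pi_*=e$.
\end{proof}

For a $\Cb[\Lc]$-module $V$ we write
$V[\Lc^{-1}]=\Cb[\Lc,\Lc^{-1}]\ot_{\Cb[\Lc]}V$. When $\Lc$ is diagonalizable, this
is the sum of the eigenspaces with nonzero eigenvalue.

\begin{theorem}\label{red}
For any Hopf algebra $\Hc$, any primitive $Y\neq0$, any SAYD module $M$ and any
$n\ge0$, the map
$$
\pi_*I:\ HC^n(\Hc,M)[\Lc^{-1}]\longrightarrow H^n(\Hc/\Hc Y,M)[\Lc^{-1}]
$$
is an isomorphism, with inverse $\Lc^{-1}B\iota$. Moreover, after inverting $\Lc$
one has $\per=0$ and $H^n(\Hc,M)\cong HC^n(\Hc,M)\oplus HC^{n-1}(\Hc,M)$.
\end{theorem}

\begin{proof}
Localization is exact, so we may invert $\Lc$ throughout. By Lemma~\ref{cartan},
$eI\Lc^{-1}$ is a section of $B$. Then \eqref{sbi} shows that $\per=0$, that $I$
is injective, and that
\begin{equation}\label{split}
H^n(\Hc,M)=I(HC^n)\oplus eI(HC^{n-1}).
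\end{equation}
Since $B\iota\,\pi_*I=BeI=\Lc$, it remains to prove that $\pi_*I$ is onto.

By exactness $\pi_*\iota=0$, so $\pi_*e=0$ and $e^2=0$. Let
$z\in\ker\theta\cap\im\theta$. Then $z=\pi_*x$ for some $x$, and $ex=\iota z=0$.
Write $x=Ia+eIa'$ according to \eqref{split}. We get $0=Bex=\Lc a$. Hence $a=0$
and $z=\pi_*eIa'=0$.

A locally nilpotent operator whose kernel meets its image trivially is zero. Thus
$\theta=0$, and $\pi_*$ is onto. As $\pi_*$ kills the second summand of
\eqref{split}, $\pi_*I$ is onto as well.
\end{proof}

\section{Hopf cyclic cohomology in codimension $1$}\label{S3}

\subsection{The general formula}

Let $\Hc$ be of codimension $1$, with coefficients $(\d,1)$. By \eqref{L}, the
operator $\Lc$ acts in weight $w$ as the scalar $1-w$.

\begin{lemma}\label{HC}
The map $(z,z')\mapsto z+\bar X\ot z'$ induces isomorphisms
$$H^n(\Fc)[w]\oplus H^{n-1}(\Fc)[w-1]\cong H^n(\Cc)[w].$$
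Furthermore, $\iota[z]=[Y\ot z]$ and $\iota[\bar X\ot z']=-\frac12[TF\ot z']$,
while $\theta[z]=0$ and $\theta[\bar X]=-[\d_1]$.
\end{lemma}

\begin{proof}
The element $\bar X$ is primitive in $\Cc$, so the formula defines a chain map.
Filter $\Cc=\bigoplus_i\Fc\,\overline{X^i}$ by the degree in $X$. Left
multiplication by $Y$ or by an element of $\Fc$ preserves this filtration. Hence
the term $\d_1\ot Y$ of $\D(X)$ does not contribute to the associated graded
coalgebra, which is the tensor product $\Cb[X]\ot\Fc$ with $X$ primitive.

We have $H^*(\Cb[X])=\Cb\oplus\Cb X$. By the K\"unneth theorem, our chain map is a
quasi-isomorphism on the associated graded complexes, where $z$ and $z'$ are
placed in filtration $0$ and $1$. The filtration is exhaustive and bounded below,
so the first assertion follows.

For the other assertions we compute in the complex \eqref{Dcx}. The class $[z]$
lies in the image of $\pi_*$, which gives $\iota[z]$ and $\theta[z]$. Since
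$bX'=Y\ot\d_1$, the element $c=1\ot X'-Y\ot\d_1$ of $D^1$ is a cocycle. It
represents $[\bar X]$, and $\theta c=-1\ot\d_1$. Put
$u=Y\ot X'-\frac12Y^2\ot\d_1$. Viewed in $D^1$, it satisfies $\theta u=c$ and
$du=1\ot u$. Hence $\iota[\bar X\ot z']=[u\ot z']$, with $u$ now viewed in
$\Omega^2(\Hc)$. Finally,
$$
TF+2u=X'\ot Y+Y\ot X'-Y^2\ot\d_1-Y\ot\d_1Y=-b(X'Y).\qedhere
$$
\end{proof}

\begin{theorem}\label{main}
Let $\Hc$ be any Hopf algebra of codimension $1$.

$1^0$. For $w\ne1$ and all $n\ge0$, the map $(z,z')\mapsto B(Y\ot z+TF\ot z')$ is
an isomorphism
$$H^n(\Fc)[w]\oplus H^{n-1}(\Fc)[w-1]\xrightarrow{\ \cong\ }HC^n(\Hc)[w],$$
and $\per$ vanishes on these groups.

$2^0$. In weight $1$ one has $HC^0(\Hc)[1]=0$ and
$$
HC^1(\Hc)[1]=\Fc[1],\qquad HC^2(\Hc)[1]\cong\Cb\,[TF]\oplus\Fc[1]/\Cb\d_1 .
$$
The map $\per:HC^n(\Hc)[1]\to HC^{n+2}(\Hc)[1]$ is bijective for $n\ge1$.
\end{theorem}

\begin{proof}
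Part $1^0$ follows from Theorem~\ref{red} and Lemma~\ref{HC}.

The normalized cobar complex of $\Fc$ reduces to $\Cb$, in degree $0$, in weight
$0$. In weight $1$ it reduces to $\Fc[1]$, in degree $1$. By Lemma~\ref{HC},
$H^*(\Cc)[1]$ is concentrated in degree $1$, where it equals
\begin{equation}\label{U}
U=\Fc[1]\oplus\Cb\bar X,\qquad\text{with}\quad\theta(\Fc[1])=0,\quad\theta\bar X=-\d_1 .
\end{equation}
By Proposition~\ref{gysin}, $H^*(\Hc)[1]$ lives in degrees $1$ and $2$. In degree
$1$ it is $\ker\theta=\Fc[1]$. In degree $2$ it is $U/\Cb\d_1$, represented by
$TF$ and the cocycles $Y\ot f$ with $f\in\Fc[1]$.

The operator $B$ kills $f$ and $TF$, which are cyclic. Also $B(Y\ot f)=\Lc f=0$ by
Lemma~\ref{cartan}. Thus in weight $1$ the sequence \eqref{sbi} breaks into short
exact sequences $0\to HC^{n-2}\to HC^n\to H^n\to0$. This proves~$2^0$.
\end{proof}

\subsection{The cyclic coverings}

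For $V=\Cb$ the following lemma is obtained in \cite[\S4]{mr1} by a spectral
sequence. We need it for more general coefficients.

\begin{lemma}\label{select}
Let $V$ be a left $\Cb[Y]$-comodule, placed in weight $0$. Let $\s^kV$ be the
$\Hc^{\dag|N}$-comodule with coaction $v\mapsto\s^kv\ns{-1}\ot v\ns0$. Setting
$\s=1$ and then projecting defines a quasi-isomorphism
$$
p:\ \Omega^*(\Hc^{\dag|N},\s^kV)\longrightarrow\bigoplus_{w\equiv-k}\Omega^*(\Hc,V)[w].
$$
\end{lemma}

\begin{proof}
By \eqref{cov}, the formula
$$
\kappa(h^0\odots h^n\ot v)=\s^{a_0}h^0\odots\s^{a_n}h^n\ot v,\qquad
a_i=k+\sum_{j>i}|h^j|,
$$
embeds $J^*(\Hc,V)$ as a subcomplex of $J^*(\Hc^{\dag|N},\s^kV)$. Each term of the
image is a direct sum of comodules $\s^a\Hc$. These are direct summands of
$\Hc^{\dag|N}$, hence injective. So the image is itself an injective resolution of
$\s^kV$, and the inclusion is a quasi-isomorphism on coinvariants.

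The coinvariants of the image are spanned by the tensors with $h^0=1$ and
$a_0\equiv0$, that is, with total weight $\equiv-k$. The map $p$ sends them
isomorphically onto its target.
\end{proof}

\begin{theorem}\label{covers}
Let $\Hc$ be any Hopf algebra of codimension $1$.

$1^0$. For $1\le N\le\infty$, $k\in\Zb$ and $n\ge0$ there are isomorphisms,
compatible with $\per$,
$$
HC^n_{(\d,\s^k)}(\Hc^{\dag|N})\cong\bigoplus_{w\equiv-k}HC^n(\Hc)[w].
$$

$2^0$. For $r\ge2$ one has $HC^0(\Hc^\dag,M_r)=0$ and
$$
HC^n(\Hc^\dag,M_r)\cong HP^n(\Hc^\dag,M_r)\cong\Fc[1]\oplus\Cb\qquad(n\ge1).
$$
\end{theorem}

\begin{proof}
Setting $\s=1$ is a Hopf algebra map that carries $(\d,\s^k)$ to $(\d,1)$. So for
$V=\Cb$ the map $p$ of Lemma~\ref{select} is a morphism of cocyclic modules. Part
$1^0$ follows from \eqref{sbi} and the five lemma.

For $2^0$, let $M_\infty=M(-1,\Kc,\nu)$ with $\nu=d/dY$. By Taylor's formula its
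underlying comodule is $\s^{-1}\Kc$. Hence
$H^*(\Hc^\dag,M_\infty)\cong H^*(\Hc,\Kc)[1]$ by Lemma~\ref{select}. The map
$$h^1\odots h^n\ot k\longmapsto S(k)\ot S(h^n)\odots S(h^1)$$
reverses the order of the faces. Up to a sign in each degree, it therefore
identifies $\Omega^*(\Hc,\Kc)$ with the complex \eqref{Dcx} for trivial
coefficients. It preserves weights and turns $\nu$ into $-\theta$.

By \eqref{U}, $H^*(\Hc^\dag,M_\infty)$ is thus equal to $U$, concentrated in
degree $1$, and $\nu^2$ acts on it by zero. By \eqref{sbi},
$HC^n(\Hc^\dag,M_\infty)$ is $0$ for even $n$ and $U$ for odd $n$. On these groups
$\per$ is bijective and $\nu^2=0$. Now consider the exact sequence of SAYD modules
$$0\to M_r\to M_\infty\xrightarrow{\ \nu^r\ }M_\infty\to0 .$$
It gives an exact sequence of cocyclic modules, and $\nu^r$ induces zero in cyclic
cohomology. We obtain exact sequences, compatible with $\per$,
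$$0\to HC^{n-1}(\Hc^\dag,M_\infty)\to HC^n(\Hc^\dag,M_r)\to HC^n(\Hc^\dag,M_\infty)\to0,$$
from which $2^0$ follows.
\end{proof}

If $\Hc$ is non-Schwarzian, Theorems~\ref{class}, \ref{main} and \ref{covers}
express $HC^*(\Hc^{\dag|N},M)$ in terms of $H^*(\Fc)$, for every $N$ and every
finite-dimensional $M$. Note that the periodic groups with coefficients
$(\d,\s^k)$ are nonzero exactly when $k\equiv-1$. The condition $k\neq-1$ in the
statements of~\cite{mr1} on finite coverings should thus be read modulo $N$.

\subsection{Hopf cyclic cohomology of $\Hc_{CK}$, $\Hc_1$ and $\Hc_{1s}$}

In the three examples $\Fc$ is the graded dual of the enveloping algebra of a
positively graded Lie algebra $\mathfrak n$. Hence $H^*(\Fc)$ is the cohomology of
$\mathfrak n$, taken weight by weight.

For $\Hc_{CK}$, $\mathfrak n$ is the Lie algebra of rooted trees~\cite{ck}, which
is free by a theorem of Foissy~\cite{fo}. Thus $H^n(\Hc_{rt})=0$ for $n\ge2$, while
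$H^1(\Hc_{rt})$ is the space $P$ of primitive elements. Taking the Euler
characteristic of the cobar complex gives the known formula
$$
\sum_w\dim P[w]\,t^w=1-\Bigl(\sum_{w\ge0}r_wt^w\Bigr)^{-1}
=t+t^2+t^3+2t^4+3t^5+8t^6+16t^7+\cdots,
$$
where $r_w$ is the number of rooted forests with $w$ vertices.

\begin{theorem}\label{CK}
$1^0$. One has $HC^0(\Hc_{CK})=\Cb$, $HC^1(\Hc_{CK})=P$ and
$HC^2(\Hc_{CK})\cong\Cb\,[TF]\oplus P$. In degree $2$, the element $p\in P$
corresponds to the cyclic cocycle
$$(1+\tau+\tau^2)(X\ot Yp-Y\ot Xp-\d_1Y\ot Yp).$$
For $n\ge3$ the group $HC^n(\Hc_{CK})$ is one-dimensional.

$2^0$. Let $\Cb_a$ denote $\Cb$ if $a\equiv0$, and $0$ otherwise. Then
$$
HC^n_{(\d,\s^k)}(\Hc_{CK}^{\dag|N})\cong
\begin{cases}
\Cb_k, & n=0,\\
\bigoplus_{w\equiv-k}P[w], & n=1,\\
\Cb_{k+1}\oplus\bigoplus_{w\equiv-k-1}P[w], & n=2,\\
\Cb_{k+1}, & n\ge3 .
\end{cases}
$$

$3^0$. The only other indecomposable finite-dimensional SAYD modules over these
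Hopf algebras are the $M_r$, $r\ge2$, over $\Hc_{CK}^\dag$. For them $HC^0=0$ and
$\dim HC^n=2$ for all $n\ge1$.
\end{theorem}

\begin{proof}
Substitute $H^*(\Hc_{rt})=\Cb\oplus P$ in Theorems~\ref{main} and \ref{covers},
and use Theorem~\ref{class}. It remains to identify the cocycles. An element
$p\in P[w]$ is a cyclic cocycle, and $B(Y\ot p)=(1-w)p$ by Lemma~\ref{cartan}.
Next, $s\lambda(TF\ot p)=0$ because $\epsilon(X')=\epsilon(Y)=0$, and
\begin{align*}
s(TF\ot p)&=-\D(X)(Y\ot p)-(1-\D(Y))(X\ot p)\\
&=X\ot Yp-Y\ot Xp-\d_1Y\ot Yp .
\end{align*}
This gives the stated expression for $B(TF\ot p)$.
\end{proof}

For $\Hc_1$, $\mathfrak n$ is the Lie algebra $x^2\Cb[x]\,d/dx$. By Goncharova's
theorem~\cite{go}, for $q\ge1$ the group $H^q(\mathfrak n)$ is two-dimensional,
with weights $(3q^2\pm q)/2$. For $\Hc_{1s}$ one has $H^*(\Fc)=\Cb\oplus\Cb\d_1$.
The same three theorems give the following result. Its first part recovers the
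calculation of~\cite{mr2}.

\begin{corollary}\label{H1}
$1^0$. $HC^0(\Hc_1)$ has one generator, of weight $0$, and $HC^1(\Hc_1)$ has two,
of weights $1$ and $2$. For $n\ge2$, $HC^n(\Hc_1)$ has a basis of five elements,
of weights
$$1,\qquad\tfrac12(3n^2\pm n),\qquad1+\tfrac12\bigl(3(n-1)^2\pm(n-1)\bigr).$$

$2^0$. $HC^*(\Hc_{1s})$ has a basis consisting of the class $1\in HC^0$, one class
of weight $1$ in each positive degree, and the class $B(TF\ot\d_1)\in HC^2$ of
weight $2$.

$3^0$. For the coverings of either algebra, with coefficients $(\d,\s^k)$, a basis
is obtained by retaining the classes of weight $\equiv-k$. Part $3^0$ of
Theorem~\ref{CK} holds for the coverings of $\Hc_1$ as well.
\end{corollary}

\section{Growth in higher codimension}\label{S4}

In this section $n$ denotes the codimension. Let $L_1(n)$ be the Lie algebra of
polynomial vector fields on $\Cb^n$ vanishing to second order at $0$. Its
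component of weight $k\ge1$ has dimension $d_k=n\binom{n+k}{k+1}$. Put
$$\beta(W)=\sum_{w\le W}\dim H^*(L_1(n))[w].$$

\begin{lemma}\label{asy}
Let $n\ge2$. There are constants $c_1,c_2,c_3>0$ such that for all large $W$
$$c_1W^{n/(n+1)}\le\log\beta(W)\le c_2W^{n/(n+1)},$$
and every nonzero homogeneous cochain of weight $\le W$ has degree at most
$c_3W^{n/(n+1)}$.
\end{lemma}

\begin{proof}
We use the usual method for the asymptotics of partition functions. For
${\rm Re}\,z>0$ let
$$f(z)=\sum_{k\ge1}d_ke^{-kz}=ne^z\bigl((1-e^{-z})^{-n}-1-ne^{-z}\bigr).$$
Then $z^nf(z)\to n$ as $z\to0$, and
$|f(z)|\le f({\rm Re}\,z)\le C({\rm Re}\,z)^{-n}$ for some constant $C$. Let
$a_{q,w}=\dim(\wedge^qL_1(n))[w]$. For $u,x>0$,
\begin{equation}\label{est}
\sum_{q,w}a_{q,w}u^qe^{-wx}=\prod_k(1+ue^{-kx})^{d_k}\le\exp(uCx^{-n}).
\end{equation}
Taking $u=2$ and $x=W^{-1/(n+1)}$ gives
$$\sum_{w\le W}\sum_q2^qa_{q,w}\le\exp\bigl((1+2C)W^{n/(n+1)}\bigr).$$
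This proves the upper bound on $\beta(W)$ and the bound on the degree.

For the lower bound, consider the Euler characteristic
$$
\chi(z)=\sum_{q,w}(-1)^qa_{q,w}e^{-wz}=\prod_k(1-e^{-kz})^{d_k}
=\exp\Bigl(-\sum_{m\ge1}\frac{f(mz)}m\Bigr).
$$
Let $z\to0$ along the ray $\arg z=2\pi/(3n)$. This ray lies in the right
half-plane because $n\ge2$. By dominated convergence,
$z^n\sum_mf(mz)/m\to n\,\zeta(n+1)$. On the ray
${\rm Re}(-z^{-n})=\frac12|z|^{-n}$. Hence there is $c>0$ such that
$|\chi(z)|\ge\exp(cx^{-n})$ whenever $x={\rm Re}\,z$ is small.

The weights $w\le W$ contribute at most $\beta(W)$ to $|\chi(z)|$. By \eqref{est},
applied with $u=1$ at $x/2$, the weights $w>W$ contribute at most
$\exp(-Wx/2+2^nCx^{-n})$. This equals $1$ when $x^{n+1}=2^{n+1}C/W$. For that
value of $x$ we get $\beta(W)\ge\exp(cx^{-n})-1$, as required.
\end{proof}

We recall the structure of $\Hc_n$ from~\cite{cm,mr2}. It contains the affine Lie
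algebra $\Fg$, spanned by elements $X_k$ and $Y_i^j$. It also contains a Hopf
subalgebra $\Fc_n$, which is the graded dual of the enveloping algebra of
$L_1(n)$. Multiplication $\Fc_n\ot{\cal U}(\Fg)\to\Hc_n$ is bijective, and
$[\Fg,\Fc_n]\subset\Fc_n$. The $Y_i^j$ are primitive, and
$$\D(X_k)=X_k\ot1+1\ot X_k+\sum_{i,j}\d^i_{jk}\ot Y_i^j,\qquad\d^i_{jk}\in\Fc_n .$$
The weight is given by $\ad Y$ with $Y=\sum_iY_i^i$. The standard MPI $(\d,1)$ has
$\d(Y)=n$, so $\Lc$ acts in weight $w$ as $n-w$. Put
$$h_n(W)=\sum_{w\le W,\ w\ne n}\ \sum_{q\ge0}\dim HC^q(\Hc_n)[w].$$
By Corollary~\ref{H1}, $h_1(W)$ has order $\sqrt W$, and $\dim HC^q(\Hc_1)\le5$
for all $q$.

\begin{theorem}\label{growth}
For each $n\ge2$ there are constants $c,c'>0$ such that, for all large $W$ and $Q$,
$$
c\,W^{n/(n+1)}\le\log h_n(W)\le c'\,W^{n/(n+1)},\qquad
\sum_{q\le Q}\dim HC^q(\Hc_n)\ge e^{cQ}.
$$
\end{theorem}

\begin{proof}
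The left ideal $\Hc_n\Fg$ is a coideal, and the composite
$\Fc_n\to\Hc_n\to\Hc_n/\Hc_n\Fg$ is an isomorphism of graded coalgebras. Hence
$H^q(L_1(n))[w]$ is a direct summand of $H^q(\Hc_n)[w]$.

Next, filter $\Hc_n$ by giving $\Fc_n$, $Y_i^j$ and $X_k$ the degrees $0$, $1$ and
$2$. The associated graded coalgebra is $\Fc_n\ot{\rm Sym}(\Fg)$, whose cohomology
is $H^*(\Fc_n)\ot\wedge^*\Fg$. This bounds $H^*(\Hc_n)$ from above, in each degree
and weight.

For $w\neq n$, Theorem~\ref{red} gives
$\dim H^*(\Hc_n)[w]=2\dim HC^*(\Hc_n)[w]$. Therefore
$$\beta(W)-\beta(n)\le2h_n(W)\le2^{n^2+n}\beta(W),$$
and the first estimate follows from Lemma~\ref{asy}.

For the second, let $W$ be the largest integer with $c_3W^{n/(n+1)}\le Q$. By
\eqref{sbi} and the bound on degrees in Lemma~\ref{asy},
$$2\sum_{q\le Q}\dim HC^q(\Hc_n)\ge\sum_{q\le Q}\dim H^q(\Hc_n)\ge\beta(W).$$
By the same lemma, $\log\beta(W)$ is at least a positive multiple of $Q$.
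\end{proof}

Feigin, Kanel-Belov and Khoroshkin~\cite{fkk} have given a proof of Gelfand's
conjecture that each $H^q(L_1(n))$ is finite-dimensional. With the upper bound
above and \eqref{sbi}, their result implies that each $HC^q(\Hc_n)$ is
finite-dimensional too. Theorem~\ref{growth} does not depend on it.

\end{document}
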